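# Long time accuracy of gauge wave simulations in numerical relativity

Claude

*Autonomous unpublished manuscript*

## I. Introduction

A numerical relativity code must stay accurate for many light crossing times, and convergence at a fixed time does not ensure this. For a given spacetime, a guarantee has three ingredients:

(1) An analytic estimate showing that perturbations grow slowly in the chosen formulation and gauge.

(2) A discrete version of that estimate, with constants independent of the grid spacing $\Delta$.

(3) Control of the truncation error, so that it does not steadily feed the modes which do grow.

The gauge waves on the 3-torus are the standard test of these issues [1]. Babiuc, Szilágyi and Winicour [2] traced the failure of harmonic codes on this test to neighboring solutions that grow exponentially. They showed by simulation that summation by parts or semi-discrete conservation laws suppress the growth. Their later treatment of the shifted wave also required constraint adjustments [3,4]. Other codes have since run gauge waves for long times [5,6], most recently in Ref. [7].

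The theory lags behind these experiments. The usual stability estimates [3,8] contain a factor $e^{Kt}$, so they guarantee accuracy only for $t\lesssim\log(1/\Delta)$. Lehner, Neilsen, Reula and Tiglio [9] studied one-dimensional linear perturbations of a gauge wave and identified the failure of the discrete Leibniz rule as a source of spurious growth. They obtained a sharp estimate for the constraints, but not for the evolution system. We know of no earlier polynomial bound for a discretization of the full system about a gauge wave of large amplitude.

Here we prove such a bound for all ten harmonic Einstein equations in three space dimensions. The scheme uses centered differences of order $2r$ and dissipation of strength $\eta$, which may be as small as a constant times $\Delta^{2r}$. As in the analysis of Ref. [2], time is kept continuous. The results cover shifted and unshifted waves, and need no constraint adjustment or damping.

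* Linear perturbations, including constraint violating ones, grow at most like $(1+t)^2$, uniformly in $\Delta$. For the sinusoidal testbeds this holds for all time. The exponent 2 is optimal (Theorem 2).
* With sufficiently small three-dimensional noise of size $\varepsilon$, the error of the nonlinear scheme is at most $C[\Delta^{2r}+\eta t+\varepsilon(1+t)^2]$. Accuracy therefore lasts for times of order $\Delta^{-2r}$ (Theorem 3).
* By contrast, the standard three-point scheme fails at $t\sim\Delta^{-1}$. Its error is a factor $e^{\beta\Delta^2t^2}$, and the constant $\beta$ accounts for published measurements (Theorem 1).

Several ideas come from earlier work. The separation of metric components and derivatives in a null frame is due to Lindblad and Rodnianski [10]. Anderson and Zbarsky [11] remove linear terms produced by a plane wave through a change of unknown. Marsden, Rousset and Schratz [12] preserve null structure in a scheme for wave maps. The absorption of commutator errors by dissipation is classical [13].

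## II. Waves

For the metric $\Phi(-dt^2+dz^2)+dx^2+dy^2$, the harmonic Einstein equations reduce to
$$
\Phi(\partial_t^2-\partial_z^2)\Phi=(\partial_t\Phi)^2-(\partial_z\Phi)^2 . \tag{2.1}
$$
Every smooth positive profile $\Phi_0$ of period 1 gives a traveling wave $\Phi_0(t-z)$, along with the growing solutions $e^{\lambda t}\Phi_0(t-z)$ of Ref. [2]. We first determine how truncation error excites this family.

Let $D_0$ and $D_\pm$ be the centered and one-sided differences on the grid $z_j=j\Delta$. Throughout, $\|\cdot\|$ is the grid $\ell^2$ norm, normalized by $\|1\|=1$. The three-point scheme, called TIGHT in Ref. [2], is
$$
\ddot\Phi=D_+D_-\Phi+\Phi^{-1}\left[\dot\Phi^2-(D_0\Phi)^2\right]. \tag{2.2}
$$

**Theorem 1.** *Start (2.2) with the sampled data of $\Phi_0(t-z)$, and put*
$$
\varphi=\log\Phi_0,\qquad \beta=\frac18\int_0^1(\varphi''^2-\varphi'^4)\,dz .
$$
*For each $\tau>0$ and all sufficiently small $\Delta$, the solution exists for $0\le t\le\tau/\Delta$ and satisfies*
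$$
\max_j\left|\log\frac{\Phi_j(t)}{\Phi_0(t-z_j)}-\beta\Delta^2t^2\right|\le C_\tau\Delta . \tag{2.3}
$$

*Proof.* Put $y=\log\Phi$, $\xi=D_0y$ and $\zeta=D_+D_-y$. Since $\Phi_{j\pm1}/\Phi_j=\exp(\pm\Delta\xi+\Delta^2\zeta/2)$, the scheme becomes
$$
\ddot y=\Delta^{-2}\left(2e^{\Delta^2\zeta/2}\cosh\Delta\xi-2-e^{\Delta^2\zeta}\sinh^2\Delta\xi\right)=\zeta+\Delta^2 n[y].
$$
Here $n$ is analytic in $(\xi,\zeta,\Delta^2)$, with
$$
n=\tfrac14(\zeta^2-2\zeta\xi^2-\xi^4)+O(\Delta^2).
$$
It is unchanged when a function of $t$ is added to $y$. Writing $y=\varphi(t-z)+\beta\Delta^2t^2+e$, we obtain zero data for $e$ and
$$
\ddot e-D_+D_-e=\Delta^2\big(n[\varphi+e]-n[\varphi]\big)+\varrho,
$$
$$
\varrho=\Delta^2\left[\tfrac1{12}\varphi''''+\tfrac14(\varphi''^2-2\varphi''\varphi'^2-\varphi'^4)-2\beta\right]+O(\Delta^4).
$$
The bracket is smooth and has zero integral. Hence the grid mean of $\varrho$ is $O(\Delta^4)$, while $\|D_+\varrho\|=O(\Delta^2)$.

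Let $F^2=\|D_+\dot e\|^2+\|D_+D_-e\|^2$. As long as $F\le\Delta^{1/2}$, both $D_0e$ and $D_+D_-e$ are uniformly bounded. The Poincaré inequality then gives $\|n[\varphi+e]-n[\varphi]\|\le CF$. Summation by parts and $\|D_+\|\le2/\Delta$ yield
$$
\dot F\le C\Delta F+C\Delta^2 .
$$
Thus $F\le C_\tau\Delta$ for $t\le\tau/\Delta$, which improves the assumed bound.

The grid mean $\bar e$ obeys $|\ddot{\bar e}|\le C\Delta^2F+C\Delta^4\le C_\tau\Delta^3$, so $|\bar e|\le C_\tau\Delta$. Finally, $\max|e-\bar e|\le CF$. ∎

For $\Phi_0=1+A\sin2\pi z$ we have $\varphi''+\varphi'^2=4\pi^2(e^{-\varphi}-1)$. Since $(\varphi''-\varphi'^2)e^{-\varphi}$ is a total derivative,
$$
8\beta=4\pi^2\int\varphi'^2=16\pi^4\int(\Phi_0^{-1}-1),
\qquad\text{so}\qquad
\beta=2\pi^4\left[(1-A^2)^{-1/2}-1\right]. \tag{2.4}
$$
Ref. [4], Fig. 6, reports the logarithm of the spatial average of $\Phi$ for the non-conservative Abigel code, at $t=100$ with $A=1/2$. For this amplitude $\beta=30.14$.

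| $\Delta$ | reported in Ref. [4] | $\beta\Delta^2t^2$ |
|---|---|---|
| 1/50 | 110.8 | 120.6 |
| 1/100 | 29.8 | 30.1 |
| 1/200 | 7.52 | 7.53 |

No parameter has been fitted, and the time integrator of those runs is not modeled. The growth was described as exponential in Refs. [2,4]. In fact truncation error drives $\lambda$ at a constant rate, so the exponent is quadratic in time. Such behavior was noticed numerically for another formulation in Ref. [14].

Now replace $D_+D_-$ in (2.2) by the wide stencil $D_0^2$. Every positive solution of $\dot\Phi+D_0\Phi=0$ then solves the scheme exactly, because the linear and quadratic terms vanish separately. This property extends to the full Einstein equations.

## III. General Relativity: Harmonic Evolution

### A. Plane gauge waves

With $\Psi_{\alpha\mu\nu}=\partial_\alpha g_{\mu\nu}$, the standard harmonic reduction $R_{\mu\nu}=\nabla_{(\mu}\Gamma_{\nu)}$ of the vacuum equations is [15]
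$$
g^{\alpha\beta}\partial_\alpha\Psi_{\beta\mu\nu}=Q_{\mu\nu}(g,\Psi):=2g^{\alpha\beta}g^{\rho\sigma}\left(\Psi_{\rho\alpha\mu}\Psi_{\sigma\beta\nu}-\Gamma_{\mu\alpha\rho}\Gamma_{\nu\beta\sigma}\right), \tag{3.1}
$$
where $2\Gamma_{\mu\alpha\rho}=\Psi_{\alpha\mu\rho}+\Psi_{\rho\mu\alpha}-\Psi_{\mu\alpha\rho}$.

We work on the unit torus. Let $z$ measure distance along a grid axis, a face diagonal or a body diagonal, and let $x^I$, $I=1,2$, complete an orthonormal system. Put $u=t-z$, $v=t+z$ and $k=du$. Consider the affine space of metrics
$$
ds^2=-\Phi\,du\,dv+H\,du^2+2B_I\,du\,dx^I+dx^Idx^I . \tag{3.2}
$$
Its tangent vectors have the form $G=k\otimes b+b\otimes k$, with $b$ an arbitrary covector. Writing $a=g_{uv}=-\Phi/2$, the inverse metric is
$$
g^{uu}=g^{uI}=0,\quad g^{uv}=\frac1a,\quad g^{vv}=\frac{|B|^2-H}{a^2},\quad g^{vI}=-\frac{B_I}a,\quad g^{IJ}=\delta^{IJ}. \tag{3.3}
$$
We call (3.2) *admissible* if $|B|^2-\Phi<H<\Phi$. This open convex condition says that the time slices are spacelike and that $\partial_t$ is timelike. It implies $\Phi>0$, $g^{tt}<0$ and $(g^{ij})>0$.

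A *gauge wave* $g_e$ is an admissible metric (3.2) whose coefficients are smooth periodic functions of $u$, with a period that fits the torus. Its coordinates are harmonic by (3.3). It is flat, because the forms
$$
\theta^U=\Phi\,du,\qquad \theta^V=dv-\Phi^{-1}(H-|B|^2)\,du,\qquad \theta^I=dx^I+B_I\,du \tag{3.4}
$$
are closed and $ds^2=-\theta^U\theta^V+\theta^I\theta^I$.

The unshifted testbed has $\Phi=1+A\sin2\pi u$ and $H=B=0$. The shifted testbed has $\Phi=1$, $H=A\sin2\pi u$ and $B=0$. Both are admissible for all $|A|<1$, as are their diagonal versions.

### B. The scheme and its exact solutions

Fix $r\ge1$, and let $D_i$ be an antisymmetric centered difference of order at least $2r$. Define
$$
\mathcal D=\eta\sum_{i=1}^3(-D_{+i}D_{-i})^r,\qquad D_t=\partial_t+\mathcal D .
$$
The four operators $D_\alpha$ commute. We form $D_z,D_I,D_u,D_v$ from them by the same constant linear combinations as for partial derivatives. The scheme is
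$$
D_tg=\Psi_t,\qquad D_t\Psi_i=D_i\Psi_t,\qquad g^{\alpha\beta}D_\alpha\Psi_\beta=Q(g,\Psi). \tag{3.5}
$$
Solving the last equation for $\partial_t\Psi_t$ shows that this is the ordinary method of lines for the first order system of Fischer and Marsden [16], with dissipation added to each variable. We assume
$$
K_0\Delta^{2r}\le\eta\le1, \tag{3.6}
$$
where $K_0\ge1$ will be fixed in terms of the wave. The choice $\eta=K_0\Delta^{2r}$ retains order $2r$. The Kreiss–Oliger scaling $\eta=\sigma\Delta^{2r-1}$ satisfies (3.6) for any $\sigma>0$ once $\Delta$ is small.

From now on $c$ and $C$ are positive constants depending only on the wave and the stencils, and $\Delta$ is sufficiently small.

Expand $g_e=\sum_\omega \hat g_\omega e^{i\omega(z-t)}$. Let $id(\omega)$ and $\eta\Lambda(\omega)$ be the symbols of $D_z$ and $\mathcal D$ on $e^{i\omega z}$. For our choice of directions, $D_Ie^{i\omega z}=0$. In the range $|\omega|\le c/\Delta$,
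$$
d/\omega\ge\tfrac12,\qquad |d/\omega-1|\le C|\omega\Delta|^{2r},\qquad c|\omega|^{2r}\le\Lambda\le C|\omega|^{2r}.
$$
Summing over the nonzero frequencies in this range, define
$$
\begin{aligned}
G&=-\sum i\omega\,\hat g_\omega\, e^{-(\eta\Lambda+id)t}e^{i\omega z},\qquad \bar\Psi_\alpha=k_\alpha G,\\
\bar g&=\hat g_0+\sum\hat g_\omega\, e^{-\eta\Lambda t}\left[1-\frac\omega d\left(1-e^{-idt}\right)\right]e^{i\omega z}.
\end{aligned} \tag{3.7}
$$
At $t=0$ these are the exact data with the Fourier series truncated. For the testbeds they are exactly the sampled data.

Put $T_*=\infty$ if only one pair of nonzero frequencies $\pm\omega$ occurs, as in the testbeds. Otherwise put $T_*=c/\eta$. Also put $\gamma(t)=e^{-c\eta t}$.

**Lemma 1.** *For $t<T_*$, the metric $\bar g$ stays in a fixed compact convex set of admissible metrics, and $(\bar g,\bar\Psi)$ solves (3.5) exactly. In every spatial $C^n$ norm,*
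$$
\bar g-\hat g_0,\ G=O(\gamma),\qquad \partial_\alpha\bar g-k_\alpha G,\ \ \partial_\alpha G-k_\alpha D_uG=O(\eta\gamma), \tag{3.8}
$$
$$
\bar g-g_e,\ \ \bar\Psi-\partial g_e=O(\Delta^{2r}+\eta t). \tag{3.9}
$$

*Proof.* The bounds follow term by term from (3.7), the symbol estimates and the rapid decay of $\hat g_\omega$. In particular, $\partial_t\bar g-G=-\mathcal D\bar g$, and the Fourier coefficients of $\partial_z\bar g+G$ are
$$
i\omega\hat g_\omega e^{-\eta\Lambda t}(1-\omega/d)(1-e^{-idt}).
$$

The metric $\bar g$ has the form (3.2), so (3.9) gives admissibility for $t<c/\eta$. For a single frequency, the bracket in (3.7) has modulus at most $1+C\Delta^{2r}$. Then $\bar g$ stays within $C\Delta^{2r}$ of the convex hull of the values of $g_e$ for all time.

Directly from (3.7), $D_t\bar g=G$ and $D_vG=D_IG=0$. This gives the first two equations of (3.5). For the third, write $G=k\otimes b+b\otimes k$, so that $\bar\Gamma_{\mu\alpha\rho}=b_\mu k_\alpha k_\rho$. For *any* metric $g$,
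$$
g^{\alpha\beta}D_\alpha\bar\Psi_\beta=g^{uu}D_uG,\qquad Q(g,\bar\Psi)=2g^{uu}\,Gg^{-1}G-2(g^{uu})^2\,b\otimes b. \tag{3.10}
$$
Both expressions vanish for $g=\bar g$. ∎

### C. Perturbations

We now linearize (3.5) about (3.7), with perturbations $h$ of $g$ and $\psi_\alpha$ of $\Psi_\alpha$. Indices are raised with $\bar g$, and $a$, $B$, $H$ refer to $\bar g$. Define
$$
\kappa=h_{vv},\qquad P=\bar g^{\alpha\beta}D_\alpha D_\beta,\qquad (Mp)_{\mu\nu}=k_\mu b^\beta p_{\beta\nu}+k_\nu b^\beta p_{\beta\mu}.
$$

First vary $\Psi$. We have $k^\alpha=a^{-1}\delta^\alpha_v$ and $G^\beta{}_\mu=k^\beta b_\mu+b^\beta k_\mu$. The two terms of $Q$ contribute
$$
2a^{-2}b_\mu\psi_{vv\nu}+2a^{-1}k_\mu b^\beta\psi_{v\beta\nu}
\qquad\text{and}\qquad
-a^{-2}b_\mu(2\psi_{vv\nu}-\psi_{\nu vv}),
$$
each plus the same expression with $\mu\leftrightarrow\nu$. The terms in $\psi_{vv\nu}$ cancel.

Next vary $g$. By (3.10), only $\delta g^{uu}=-\kappa/a^2$ enters. For $\psi_\alpha=D_\alpha h$, and allowing a source $f$, the linearized scheme is therefore
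$$
Ph_{\mu\nu}=\frac2a(MD_vh)_{\mu\nu}+\frac1{a^2}\left(b_\mu D_\nu\kappa+b_\nu D_\mu\kappa+Z_{\mu\nu}\kappa\right)+f_{\mu\nu}, \tag{3.11}
$$
where
$$
Z=D_uG-2G\bar g^{-1}G=D_uG-\frac{b_v}aG-MG. \tag{3.12}
$$
The second form follows from
$$
G\bar g^{-1}G=\frac{b_v}aG+b^\beta b_\beta\,k\otimes k,\qquad MG=\frac{b_v}aG+2b^\beta b_\beta\,k\otimes k .
$$

Write $\|h\|_1=\|h\|+\sum_\alpha\|D_\alpha h\|$. No symmetry, harmonic condition, Hamiltonian constraint or momentum constraint is imposed in the following two theorems.

**Theorem 2.** *For each gauge wave there are $K_0$ and $C$ such that, under (3.6), every solution of (3.11) satisfies*
$$
\|h(t)\|_1\le C(1+t)^2\left(\|h(0)\|_1+\int_0^t\|f\|\,dt'\right),\qquad 0\le t<T_* . \tag{3.13}
$$
*The same bound holds for all $t\ge0$ for the continuum equation linearized about $g_e$. For the shifted testbed with $A\ne0$, the factor $(1+t)^2$ cannot be replaced by any $o(t^2)$ function independent of $\Delta$.*

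For a solution of the nonlinear scheme, put $h=g-\bar g$, $\psi=\Psi-\bar\Psi$ and $\Theta_i=\psi_i-D_ih$. Given $T$, measure the initial noise by
$$
\varepsilon=\Big[\|h\|+\|\psi\|+(1+T)\Big(\|\Theta\|+\sum_j\|D_j\Theta\|\Big)\Big]_{t=0}.
$$
The term in $\Theta$ is absent if the noise in $\Psi_i$ is the difference quotient of the noise in $g$.

**Theorem 3.** *Assume (3.6), let $T<T_*$, and suppose that $\varepsilon\le c\,\Delta^{5/2}(1+T)^{-5}$. Then the solution of (3.5) exists on $[0,T]$, and*
$$
\|g-g_e\|+\|\Psi-\partial g_e\|\le C(\Delta^{2r}+\eta t)+C\varepsilon(1+t)^2 . \tag{3.14}
$$

For a general smooth profile, the sampled data differ from (3.7) by less than any power of $\Delta$. Theorem 3 therefore applies to them up to $T\sim1/\eta$.

## IV. The Discrete Energy Estimate

### A. The Leibniz rule

The difficulty is that $D_\alpha$ is not a derivation. Since growth by powers of $t$ is unavoidable, we must track both the size of each commutator error and the variable on which it acts.

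Let $|\phi|_r^2=\sum_i\|D_{+i}^r\phi\|^2$, so that $\langle\phi,\mathcal D\phi\rangle=\eta|\phi|_r^2$. A *coefficient* is a fixed smooth function of $(\bar g,G)$. By (3.8), it differs from a constant by $O(\gamma)$ in every $C^n$ norm, and its $v$ derivative is $O(\eta\gamma)$. Its $x^I$ derivatives vanish.

Call an operator $R(t)$ *negligible* if, for each $\delta>0$, there are $K_0$ and $C_\delta$ such that (3.6) implies
$$
|\langle\phi,R\chi\rangle|\le\eta\gamma\,\big(\delta|\phi|_r+C_\delta\|\phi\|\big)\big(\delta|\chi|_r+C_\delta\|\chi\|\big). \tag{4.1}
$$
Multiplication by an $O(\eta\gamma)$ function is negligible. The class is closed under sums. It is also closed under multiplication on either side by a coefficient $\mu$, since $|\mu\phi|_r\le C(|\phi|_r+\|\phi\|)$. The letter $R$ will denote any negligible operator.

**Lemma 2.** *For any coefficient $\mu$, the commutator $[\mathcal D,\mu]$ is negligible, and*
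$$
D_\alpha(\mu\chi)=\mu D_\alpha\chi+(\partial_\alpha\mu)\chi+R\chi .
$$

*Proof.* Expand $\mu=\sum\mu_me^{im\cdot x}$. Then $\sum_{m\ne0}|m|^{2r+1}|\mu_m|\le C\gamma$, and the term $m=0$ causes no error. Multiplication by $e^{im\cdot x}$ shifts the grid frequency $\xi$ to $\xi+m$. All symbols below are periodic in $\xi$, so aliasing is included.

Put $|\xi|_\Delta^2=\sum_i4\Delta^{-2}\sin^2(\xi_i\Delta/2)$. The symbols $id_i(\xi)$ of $D_i$ and $\eta\Lambda(\xi)$ of $\mathcal D$ obey
$$
|\partial d_i/\partial\xi_i-1|\le C\Delta^{2r}|\xi|_\Delta^{2r},\qquad |\nabla\Lambda|\le C|\xi|_\Delta^{2r-1},\qquad \Lambda\ge c|\xi|_\Delta^{2r}.
$$
Let $K=\min(|\xi|_\Delta,|\xi+m|_\Delta)$. Along the segment from $\xi$ to $\xi+m$, we have $|\cdot|_\Delta\le|m|(1+K)$. Hence
$$
|d_i(\xi+m)-d_i(\xi)-m_i|\le C|m|^{2r+1}\Delta^{2r}(1+K)^{2r},
$$
$$
\eta|\Lambda(\xi+m)-\Lambda(\xi)|\le C|m|^{2r}\eta(1+K)^{2r-1}.
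$$
For any $\delta>0$, both right sides are at most $|m|^{2r+1}\eta(\delta K^{2r}+C_\delta)$. For the first we take $K_0$ large, and for the second we use Young's inequality. Since $K^{2r}\le|\xi|_\Delta^r|\xi+m|_\Delta^r$, the Cauchy–Schwarz inequality in $\xi$ and summation over $m$ give (4.1). The case $\alpha=t$ follows from $D_t=\partial_t+\mathcal D$. ∎

**Lemma 3.** *Let $S^\alpha$ be symmetric matrices of coefficients, with $S^t$ uniformly positive. If $S^\alpha D_\alpha w=F$, then $W=(S^t)^{1/2}w$ satisfies*
$$
\frac d{dt}\|W\|^2+2\eta|W|_r^2=2\langle w,F\rangle+\langle w,(\partial_\alpha S^\alpha)w\rangle+\langle w,Rw\rangle . \tag{4.2}
$$

*Proof.* Take the inner product of the equation with $2w$. Antisymmetry of $D_i$ gives $2\langle w,S^iD_iw\rangle=-\langle w,[D_i,S^i]w\rangle$. Also,
$$
2\langle w,S^t\partial_tw\rangle=\frac d{dt}\|W\|^2-\langle w,(\partial_tS^t)w\rangle,
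$$
$$
\langle w,S^t\mathcal Dw\rangle=\eta|W|_r^2-\langle W,[\mathcal D,(S^t)^{1/2}]w\rangle .
$$
Lemma 2 now gives (4.2). ∎

### B. Proof of the growth bound

We sort the unknowns into three levels. Each level will be driven only by lower levels, apart from negligible terms, and negligible terms will never involve a higher level. Below, $O(w)$ denotes an expression linear in $w$ with uniformly bounded multipliers.

*The tangential derivatives.* The derivatives $D_v$ and $D_I$, which are tangent to the wave fronts, satisfy a symmetric system by themselves. With $s=a\bar g^{vv}$, define
$$
\mathcal S(p,q)=\big(2D_up+sD_vp-2B_ID_Ip+aD_Iq_I,\ \ -aD_vq_I+aD_Ip\big). \tag{4.3}
$$
By (3.3), for every grid function $\phi$,
$$
\mathcal S(D_v\phi,D_I\phi)=(aP\phi,0). \tag{4.4}
$$
The matrices $S^\alpha$ of $\mathcal S$ are symmetric. Admissibility makes
$$
S^t=\operatorname{diag}\left(\frac{\Phi+H-|B|^2}\Phi,\ \frac\Phi4,\ \frac\Phi4\right)
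$$
positive. Moreover $S^u$ is constant, so $\partial_\alpha S^\alpha=O(\eta\gamma)$. The middle term on the right of (4.2) is therefore negligible for $\mathcal S$.

For any coefficient $E$, which may be a matrix acting on tensor indices, Lemma 2 gives
$$
\mathcal S(Ep,Eq)=E\,\mathcal S(p,q)+\big(2(\partial_uE)p,\,0\big)+R(p,q). \tag{4.5}
$$

*The component $\kappa$.* Since $k_v=0$, the $vv$ component of (3.11) is the closed equation
$$
P\kappa=2a^{-2}b_vD_v\kappa+f_{vv}. \tag{4.6}
$$
Set $w_0=a^{-1}(D_v\kappa,D_I\kappa)$. By (3.8), $\partial_ua=b_v+O(\eta\gamma)$. Taking $E=1/a$ in (4.5) cancels the first order term in (4.6), and leaves
$$
\mathcal Sw_0=Rw_0+O(f). \tag{4.7}
$$

*The other components.* Put $(p,q)=(D_vh,D_Ih)$. In (3.11),
$$
b_\mu D_\nu\kappa+b_\nu D_\mu\kappa=G_{\mu\nu}D_u\kappa+O(w_0).
$$
Therefore
$$
\mathcal S(p,q)=\big(2Mp+a^{-1}(GD_u\kappa+Z\kappa),\,0\big)+O(w_0)+O(f). \tag{4.8}
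$$
Estimated directly, the displayed terms would cost further powers of $t$. Two changes of variable remove them.

First let $Y=G/(2a)$. Equations (3.8) and (3.12) give
$$
2\partial_uY=2MY+a^{-1}Z+O(\eta\gamma).
$$
By Lemma 2,
$$
\mathcal S(\kappa Y,0)=\big(2M(\kappa Y)+a^{-1}(GD_u\kappa+Z\kappa),\,0\big)+O(w_0)+R\kappa .
$$
Subtracting this from (4.8), with $\tilde p=p-\kappa Y$, we obtain
$$
\mathcal S(\tilde p,q)=(2M\tilde p,0)+O(w_0)+R\kappa+O(f). \tag{4.9}
$$

Second, let $E(\bar g)$ be the invertible matrix that takes the coordinate components of a symmetric tensor to its components in the coframe (3.4). On an exact wave this coframe is parallel and $\nabla_u=\partial_u-M$, so $\partial_uE=-EM$. Every pair $(\bar g,G)$ occurs as the value and $u$ derivative of some exact wave at a point. Hence
$$
dE(\bar g)[G]=-EM
$$
is an algebraic identity. On the discrete wave, (3.8) then gives $\partial_uE=-EM+O(\eta\gamma)$. By (4.5) and (4.9), the variable $w_1=(E\tilde p,Eq)$ satisfies
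$$
\mathcal Sw_1=O(w_0)+Rw_1+R\kappa+O(f). \tag{4.10}
$$

*The undifferentiated fields.* These obey the transport equations
$$
D_v\kappa=O(w_0),\qquad D_vh=O(w_1)+O(\kappa), \tag{4.11}
$$
to which Lemma 3 applies with constant matrices.

*The remaining derivative $D_u$.* For any $\phi$, the variables $\chi_\alpha=D_\alpha\phi$ satisfy the symmetric system
$$
-\bar g^{tt}D_t\chi_t-2\bar g^{ti}D_i\chi_t-\bar g^{ij}D_i\chi_j=-P\phi,\qquad \bar g^{ij}(D_t\chi_j-D_j\chi_t)=0 . \tag{4.12}
$$
Its matrix $S^t$ is positive by admissibility, and
$$
\chi\cdot(\partial_\alpha S^\alpha)\chi=(\partial_t\bar g^{\alpha\beta})\chi_\alpha\chi_\beta-2\chi_t(\partial_\alpha\bar g^{\alpha\beta})\chi_\beta .
$$
Now $\bar g^{uu}=0$ and $\partial_\alpha\bar g^{\alpha u}=\partial_v(1/a)=O(\eta\gamma)$. This quadratic form is therefore bounded by
$$
C|\chi|\Big(|\chi_v|+\sum_I|\chi_I|\Big)+C\eta\gamma|\chi|^2 . \tag{4.13}
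$$

We use (4.12) twice. For $\phi=\kappa$, the tangential derivatives are $O(w_0)$, and $P\kappa=O(w_0)+O(f)$ by (4.6). For $\phi=h$, the tangential derivatives are $O(w_1)+O(\kappa)$, and (3.11) gives
$$
Ph=O(w_1)+O(\kappa)+O(D\kappa)+O(f).
$$

*The total energy.* The three levels are
$$
\text{level 0: }w_0,\qquad \text{level 1: }(w_1,\kappa,D\kappa),\qquad \text{level 2: }(h,Dh).
$$
Let $W_j$ collect the variables of level $j$, each multiplied by its matrix $(S^t)^{1/2}$. Apply Lemma 3 to (4.7) and (4.10)–(4.12), and use (4.13). Only finitely many negligible operators occur. We can therefore fix $\delta$, and then $K_0$, so that
$$
\begin{aligned}
\frac d{dt}\|W_j\|^2+2\eta|W_j|_r^2\le{}& C\|W_j\|\Big(\|f\|+\sum_{l<j}\|W_l\|\Big)\\
&+\eta\gamma\sum_{l\le j}\Big(\tfrac12|W_l|_r^2+C\|W_l\|^2\Big).
\end{aligned} \tag{4.14}
$$

For a fixed $L\ge1$, let $\mathcal E=\sum_{j=0}^2L^{-2j}\|W_j\|^2$. In the weighted sum of (4.14), each seminorm appears on the right with total factor at most $3/2$, so the left side absorbs it. Each cross term with $l<j$ gains a factor $1/L$. Thus
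$$
\dot{\mathcal E}\le C(L^{-1}+\eta\gamma)\,\mathcal E+C\|f\|\sqrt{\mathcal E}. \tag{4.15}
$$
To estimate the solution at a given time $t$, choose $L=1+t$. Then
$$
\int_0^t(L^{-1}+\eta\gamma)\,dt'\le1+1/c .
$$
Also $\sqrt{\mathcal E(0)}\le C\|h(0)\|_1$ and $\|h(t)\|_1\le CL^2\sqrt{\mathcal E(t)}$. Gronwall's inequality proves (3.13).

For the continuum equation, take $D_\alpha=\partial_\alpha$, $\eta=0$ and $\bar g=g_e$. All negligible terms vanish, and the same argument holds for all time.

### C. Sharpness

For the shifted testbed, $a=-\tfrac12$, $b=\tfrac12H'\,du$ and $Z=H''\,k\otimes k$. The continuum equation (3.11) has $P=-4(\partial_u+H\partial_v)\partial_v$, and its $vv$, $uv$ and $uu$ components are
$$
Ph_{vv}=0,\qquad Ph_{uv}=6H'\partial_vh_{vv},
$$
$$
Ph_{uu}=8H'\partial_vh_{uv}+4H'\partial_uh_{vv}+4H''h_{vv}.
$$
Let $X=2t-\int_0^uH$. This is periodic in $z$, and $\partial_vX=(\partial_u+H\partial_v)X=1$. Substitution verifies the solution
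$$
h_{vv}=X,\qquad h_{uv}=-\tfrac32XH,\qquad h_{uu}=2XH^2-\tfrac12X^2H', \tag{4.16}
$$
with all other components zero. It grows like $t^2$.

On any fixed time interval, the samples of (4.16) satisfy the discrete equation (3.11) with $f=O(\eta)$. By (3.13), the homogeneous discrete solutions with the same data converge to (4.16) as $\Delta,\eta\to0$. A uniform $o(t^2)$ bound is therefore impossible. This completes the proof of Theorem 2. ∎

## V. Nonlinear Evolution

*Proof of Theorem 3.* The first two equations of (3.5) give $\psi_t=D_th$ and $D_t\Theta_i=0$. Hence $\|\Theta\|$ and $\|D_j\Theta\|$ do not increase.

Subtract the equation for $(\bar g,\bar\Psi)$ from the third equation of (3.5), and substitute $\psi_i=D_ih+\Theta_i$ in the linear part. Then $h$ satisfies (3.11) with
$$
f=N+O(\Theta)+O(D_j\Theta),
$$
where $N$ is the Taylor remainder. While $h$ and $\psi$ are uniformly small,
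$$
|N|\le C(|h|+|\psi|)\Big(|h|+|\psi|+\sum_\alpha|D_\alpha\psi|\Big).
$$
Solving (3.5) for $D_t\Psi$ gives $|D_t\psi|\le C(|h|+|\psi|+\sum_i|D_i\psi|)$.

Put $m(t)=\|h\|+\|\psi\|$. The grid inequalities $\|\phi\|_\infty\le\Delta^{-3/2}\|\phi\|$ and $\|D_i\phi\|\le C\Delta^{-1}\|\phi\|$ imply $\|N\|\le C\Delta^{-5/2}m^2$. Theorem 2 therefore yields
$$
m(t)\le C_1(1+t)^2\left(\varepsilon+\Delta^{-5/2}\int_0^tm^2\,dt'\right),\qquad t\le T, \tag{5.1}
$$
with a constant $C_1\ge1$.

Suppose that $m\le2C_1\varepsilon(1+t)^2$ on an initial interval, as is true near $t=0$. There $\|h\|_\infty+\|\psi\|_\infty\le2C_1c\Delta$, which is the required smallness. Moreover,
$$
\Delta^{-5/2}\int_0^t m^2\,dt'\le C_1^2\Delta^{-5/2}\varepsilon^2(1+T)^5\le\varepsilon/2
$$
if $c$ is small. Then (5.1) improves the assumed bound by the factor $3/4$.

The scheme is a system of ordinary differential equations with smooth right side in this neighborhood. The solution and the bound consequently extend to $[0,T]$. Adding (3.9) proves (3.14). ∎

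The argument also applies to the second order wide stencil scheme $g^{\alpha\beta}D_\alpha D_\beta g=Q(g,Dg)$, which is the restriction of (3.5) to $\Psi_i=D_ig$. For it, use the discrete wave with $D_v\bar g=0$ and $G=D_t\bar g$. This amounts to replacing the prefactors $\omega$ and $\omega/d$ in (3.7) by $d$ and 1, and Lemma 1 is unchanged.

These results answer, for plane gauge waves, the question in Ref. [2] about the origin and control of long wavelength exponential modes. The linearized equations have no such modes. Exponential families such as $e^{\lambda t}\Phi_0$ are nonlinear continuations of perturbations that grow only polynomially. The three-point scheme moves along such a family because its truncation error has a nonzero mean. Using one difference operator throughout preserves the identities (3.10) and removes that forcing. Dissipation is needed only to absorb the failure of the Leibniz rule. It acts on the long waves at the slow rate $\eta$ and does not damp their spatial mean.

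The theorems have limits. They concern the semi-discrete problem, with periodic boundaries and subluminal shift. Condition (3.6) excludes dissipation that is asymptotically weaker than $\Delta^{2r}$, and we have not evaluated $K_0$. The conservative three-point schemes of Ref. [2] are not covered. Both time dependences in (3.14) reflect real effects, as (3.7) and (4.16) show, but we do not claim that the noise threshold in Theorem 3 is optimal.

## References

[1] M. Alcubierre *et al.*, *Toward standard testbeds for numerical relativity*, arXiv:gr-qc/0305023.

[2] M. Babiuc, B. Szilágyi and J. Winicour, *Some mathematical problems in numerical relativity*, arXiv:gr-qc/0404092.

[3] M. C. Babiuc, B. Szilágyi and J. Winicour, *Testing numerical evolution with the shifted gauge wave*, arXiv:gr-qc/0511154.

[4] M. C. Babiuc *et al.*, *Implementation of standard testbeds for numerical relativity*, arXiv:0709.3559.

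[5] M. Boyle, L. Lindblom, H. P. Pfeiffer, M. A. Scheel and L. E. Kidder, *Testing the accuracy and stability of spectral methods in numerical relativity*, arXiv:gr-qc/0609047.

[6] D. Alic, C. Bona and C. Bona-Casas, *Towards a gauge-polyvalent numerical relativity code*, arXiv:0811.1691.

[7] S. Muzzolon, M. Dumbser, O. Zanotti and E. Gaburro, *High order numerical discretizations of the Einstein-Euler equations in the generalized harmonic formulation*, arXiv:2512.24121.

[8] G. Calabrese, I. Hinder and S. Husa, *Numerical stability for finite difference approximations of Einstein's equations*, arXiv:gr-qc/0503056.

[9] L. Lehner, D. Neilsen, O. Reula and M. Tiglio, *The discrete energy method in numerical relativity: Towards long-term stability*, arXiv:gr-qc/0406116.

[10] H. Lindblad and I. Rodnianski, *The global stability of the Minkowski space-time in harmonic gauge*, arXiv:math/0411109.

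[11] J. Anderson and S. Zbarsky, *Stability and instability of traveling wave solutions to nonlinear wave equations*, arXiv:2008.05006.

[12] K. Marsden, F. Rousset and K. Schratz, *A splitting scheme for the wave maps equation at low regularity*, arXiv:2605.11507.

[13] B. Gustafsson, H.-O. Kreiss and J. Oliger, *Time Dependent Problems and Difference Methods* (Wiley, New York, 1995).

[14] V. Paschalidis, J. Hansen and A. Khokhlov, *Numerical performance of the parabolized ADM formulation of general relativity*, arXiv:0712.1258.

[15] L. Lindblom, M. A. Scheel, L. E. Kidder, R. Owen and O. Rinne, *A new generalized harmonic evolution system*, arXiv:gr-qc/0512093.

[16] A. E. Fischer and J. E. Marsden, Commun. Math. Phys. **28**, 1 (1972).
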